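\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the convection-diffusion equation]{A short proof of uniqueness for the inverse problem of the steady state convection-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pohjola, the Dirichlet-to-Neumann map of $-\Delta+V\cdot\nabla$ on a bounded Lipschitz domain in dimension $n\geq3$ determines a velocity field $V\in C^{0,\gamma}$ when $\gamma>2/3$. We give a short, self-contained proof that needs neither boundary determination nor smoothing of $V$. It works for every $\gamma>0$.
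\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^n$, $n\geq 3$, be a bounded open set with Lipschitz boundary. If $\Omega$ is filled with a fluid moving with velocity $V$ and the boundary is kept at temperature $f$, the equilibrium temperature solves
\begin{equation}\label{eq:dir}
L_Vu:=(-\Delta+V\cdot\nabla)u=0\quad\text{in }\Omega,\qquad u|_{\p\Omega}=f.
\end{equation}
For every $V\in L^\infty(\Omega,\R^n)$ and $f\in H^{1/2}(\p\Omega)$ this problem has exactly one solution $u\in H^1(\Omega)$, see \cite[Theorem 8.3]{GT}. The heat flux through the boundary is recorded by the Dirichlet-to-Neumann map $\Lambda_V:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$,
\[
\langle\Lambda_Vf,\phi|_{\p\Omega}\rangle=\int_\Omega(\nabla u\cdot\nabla\phi+\phi\,V\cdot\nabla u)\,dx,\qquad \phi\in H^1(\Omega).
\]
The inverse problem is to find $V$ from $\Lambda_V$. We write $C^{0,\gamma}(\Omega,\R^n)$ for the space of fields with $|V(x)-V(y)|\leq C|x-y|^\gamma$ for all $x,y\in\Omega$, and prove the following.

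\begin{thm}\label{thm:main}
Let $0<\gamma\leq1$ and $V_1,V_2\in C^{0,\gamma}(\Omega,\R^n)$. If $\Lambda_{V_1}=\Lambda_{V_2}$, then $V_1=V_2$ in $\Omega$.
\end{thm}

Uniqueness was shown for smooth fields by Cheng, Nakamura and Somersalo \cite{CNS}, for Lipschitz fields by Salo \cite{Sa}, and for H\"older fields with bounded divergence by Knudsen and Salo \cite{KS}. Theorem \ref{thm:main} for $2/3<\gamma\leq 1$ is the main result of Pohjola \cite{P}. Krupchyk and Uhlmann \cite{KU2} later treated the classes $H^1\cap L^\infty$ and $H^{2/3}\cap C^{0,1/3}$ on admissible manifolds. We are not aware of an earlier proof of Theorem \ref{thm:main} for $\gamma\leq2/3$.

For the related magnetic Schr\"odinger problem, first studied by Sun \cite{S}, uniqueness is known for bounded potentials \cite{KU1}. Haberman \cite{H} allows electric potentials in $W^{-1,3}$, provided that $n=3$ and the magnetic potential is small in $W^{s,3}$ for some $s>0$.

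Our first remark concerns regularity. The proof only uses that the extensions of $V_1,V_2$ by zero belong to $L^\infty\cap H^s(\R^n)$ for some $s>0$, so jumps are permitted. For gradient fields $V=-\nabla\log\sigma$, which correspond to the Calder\'on problem \cite{SyU}, still less is needed; see \cite{HT,CR} and the recent preprints \cite{CJLT,L}.

Our second remark concerns the method. We keep the usual two steps: complex geometric optics solutions show first that $V_1-V_2$ is a gradient, and then that this gradient vanishes. In \cite{P,KU2} the amplitudes of these solutions are built from a mollification of $V$. Balancing the resulting errors is what produces the exponent $2/3$. Both proofs also need a separate theorem that recovers $V$ on $\p\Omega$.

Here we extend $V$ by zero and solve the transport equation exactly. For almost every complex direction $\omega$ the amplitude $a$ lies in $H^1$, and
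\[
e^{-z\omega\cdot x}L_V(e^{z\omega\cdot x}a)=L_Va\qquad\text{for all }z\in\C.
\]
The error is thus one element of $H^{-1}$ that does not depend on $z$, and any such element is negligible on average over large $z$. Two brief averaging lemmas therefore take the place of both the smoothing and the boundary determination. We also have no need for an extension of H\"older functions, a comparison of Cauchy data on different domains, Schauder estimates or a quasilinear maximum principle. Apart from textbook analysis, the only result used without proof is the unique solvability of \eqref{eq:dir}.

The individual tools have precedents. The norms $X^\pm_\zeta$ and the average over $z$ are due to Haberman and Tataru \cite{HT}. The idea of improving the amplitude by averaging over directions is Haberman's \cite{H}. Solvability for large coefficients by means of convex weights comes from \cite{STz,KU1}, and in Bourgain-type norms from Caro and Rogers \cite{CR}. The removal of the phase in section \ref{sec:curl} goes back to Eskin and Ralston \cite{ER}. As in \cite{KU2}, we work with $L_V$ and its transpose and not with a magnetic operator. Our contribution is to arrange these tools so that all errors are fixed distributions, and to obtain the remainder estimate by a simple splitting in frequency.

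Section \ref{sec:red} derives Theorem \ref{thm:main} from a proposition about an integral identity. The special solutions are constructed in section \ref{sec:cgo}, and the two parts of the proposition are proved in sections \ref{sec:curl} and \ref{sec:grad}. The appendix contains the Carleman estimate and the solvability lemma that rests on it.

\section{Reduction to an integral identity}\label{sec:red}

\noindent
Functions may be complex valued. The dot product and the pairing $\langle\cdot,\cdot\rangle$ are bilinear, and $\|\cdot\|$ is the norm of $L^2(\R^n)$. The transpose of $L_V$ is $L_V^tv=-\Delta v-\nabla\cdot(Vv)$. Given $V_1,V_2$ and an open set $U$, put
\[
E_j^U(u,v)=\int_U(\nabla u\cdot\nabla v+v\,V_j\cdot\nabla u)\,dx,\qquad u,v\in H^1(U).
\]
Then $L_{V_j}u=0$ in $U$ means that $E^U_j(u,\cdot)$ vanishes on $H^1_0(U)$, and $L^t_{V_j}v=0$ in $U$ means that $E^U_j(\cdot,v)$ does.

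\begin{prop}\label{prop:main}
Let $B\subset\R^n$, $n\geq3$, be an open ball and let $0<s<1$. Let $V_1,V_2\in (L^\infty\cap H^s)(\R^n,\R^n)$ have compact support in $B$, and set $W=V_1-V_2$. Suppose that
\begin{equation}\label{eq:id}
\int_B v\,W\cdot\nabla u\,dx=0
\end{equation}
whenever $u,v\in H^1(B)$ satisfy $L_{V_1}u=0$ and $L_{V_2}^tv=0$ in $B$. Then
\begin{enumerate}
\item[(i)] $W=\nabla\psi$ for a real Lipschitz function $\psi$ with compact support in $B$;
\item[(ii)] $L_{V_0}\psi=0$, where $V_0=(V_1+V_2)/2$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extend $V_1,V_2$ by zero and take a ball $B\supset\overline\Omega$. For $|y|\leq1$, the points within distance $|y|$ of the Lipschitz boundary $\p\Omega$ form a set of measure $O(|y|)$. Hence
\[
\|V_j(\cdot+y)-V_j\|^2\leq C(|y|^{2\gamma}+|y|).
\]
Integrating against $|y|^{-n-2s}\,dy$ shows that $V_j\in H^s(\R^n)$ for $0<s<\min(\gamma,1/2)$.

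Let $u,v$ be as in the proposition, and let $\tilde u\in H^1(\Omega)$ solve $L_{V_2}\tilde u=0$ with the same trace on $\p\Omega$ as $u$. Then
\[
E_1^\Omega(u,v)=E_2^\Omega(\tilde u,v)=E_2^\Omega(u,v).
\]
The first equality is the hypothesis $\Lambda_{V_1}=\Lambda_{V_2}$. The second holds because $\tilde u-u\in H^1_0(\Omega)$ and $L^t_{V_2}v=0$. As $W=0$ outside $\Omega$, this is \eqref{eq:id}.

By Proposition \ref{prop:main}, $V_1-V_2=\nabla\psi$, where $\psi\in H^1_0(B)$ and $L_{V_0}\psi=0$. Uniqueness for the Dirichlet problem in $B$ gives $\psi=0$.
\end{proof}

From now on $B$, $V_1$, $V_2$ and $W$ are as in Proposition \ref{prop:main}. We fix $\chi\in C_0^\infty(\R^n)$ with $\chi=1$ on $B$.

\section{Complex geometric optics solutions and averaged estimates}\label{sec:cgo}

\noindent
By a \emph{direction} we mean a vector $\omega=\mu_1+i\mu_2$ with $\mu_1,\mu_2\in\R^n$ orthonormal. The set of directions carries a rotation invariant probability measure $d\omega$. For bounded $f$ with compact support, let
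\[
N_\omega^{-1}f(x)=\frac1{2\pi}\int_{\R^2}\frac{f(x-y_1\mu_1-y_2\mu_2)}{y_1+iy_2}\,dy .
\]
This is the convolution of $f$ with a fundamental solution of the Cauchy--Riemann operator $\omega\cdot\nabla$. It is bounded by $C(1+|x|)^{-1}$, and it is supported within a bounded distance of the plane spanned by $\mu_1,\mu_2$.

\begin{lem}\label{lem:amp}
If $f\in (L^\infty\cap H^s)(\R^n)$ has compact support and $0<s<1$, then $N_\omega^{-1}f\in H^1_\loc(\R^n)$ for almost every $\omega$.
\end{lem}

\begin{proof}
It suffices to work in one ball $\{|x|<R\}$ containing $\supp f$. There $N_\omega^{-1}f$ equals the function $f_\omega$ obtained by replacing $1/(y_1+iy_2)$ with $k(y)=\kappa(y)/(y_1+iy_2)$, where $\kappa\in C_0^\infty(\R^2)$ equals one for $|y|\leq2R$. Since $k\in L^1$ and $(\p_1+i\p_2)k-2\pi\delta\in C_0^\infty$, we have $|\hat k(t)|\leq C\min(1,|t|^{-1})\leq C|t|^{s-1}$. Therefore
\[
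|\widehat{f_\omega}(\eta)|\leq C|\omega\cdot\eta|^{s-1}|\hat f(\eta)|.
\]
By rotation invariance $\int|\omega\cdot\eta|^{2s-2}d\omega=c|\eta|^{2s-2}$, where $c$ is the mean of $(\theta_1^2+\theta_2^2)^{s-1}$ over $\theta\in S^{n-1}$. This mean is finite because $s>0$. Thus
\[
\int\|\nabla f_\omega\|^2\,d\omega\leq C\int|\eta|^{2s}|\hat f(\eta)|^2\,d\eta<\infty. \qedhere
\]
\end{proof}

Consider pairs $(\omega,\xi)$ consisting of a direction $\omega$ and a vector $\xi\in\R^n$ with $\omega\cdot\xi=0$. Call such a pair \emph{good} if both of the bounded functions
\[
\Phi_j=\tfrac12N_\omega^{-1}(\omega\cdot V_j),\qquad j=1,2,
\]
belong to $H^1_\loc$. By Lemma \ref{lem:amp}, applied to the components of $V_j$, almost every rotation of a given pair is good. Good pairs are therefore dense among all pairs. For a good pair we define the amplitudes
\[
a=\chi e^{\Phi_1},\qquad b=\chi e^{-\Phi_2+ix\cdot\xi}.
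\]
They lie in $H^1(\R^n)$ and satisfy
\begin{equation}\label{eq:transport}
2\omega\cdot\nabla a=(\omega\cdot V_1)a,\qquad 2\omega\cdot\nabla b=-(\omega\cdot V_2)b\qquad\text{in }B.
\end{equation}

We turn to the remainders. Let $\zeta=z\omega$, where $z\in\C$ and $\tau:=|z|\geq1$. Constants below are independent of $z$. Since $\zeta\cdot\zeta=0$, the operator $\Delta_\zeta=(\nabla+\zeta)\cdot(\nabla+\zeta)$ has symbol $p=p_\zeta(\eta)=-|\eta|^2+2i\zeta\cdot\eta$. With the unitary Fourier transform, set
\[
\|w\|_{H^{\pm1}_\tau}=\|(\tau^2+|\eta|^2)^{\pm1/2}\hat w\|,\qquad
\|w\|_{X^\pm_\zeta}=\|(\tau+|p_\zeta|)^{\pm1/2}\hat w\|.
\]
From $|\eta|^2\leq|p|+2\tau|\eta|$ we get $\tau^2+|\eta|^2\leq5\tau(\tau+|p|)$. Moreover $\tau+|p|\leq2\tau+|p|^2/(\tau+|p|)$, and $p_\zeta(\eta)=p_{-\zeta}(-\eta)$. These three facts give
\begin{align}
\|w\|_{H^1_\tau}&\leq C\tau^{1/2}\|w\|_{X^+_\zeta},\label{eq:X1}\\
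\|w\|_{X^+_\zeta}&\leq C\tau^{1/2}\big(\|w\|+\|\Delta_\zeta w\|_{H^{-1}_\tau}\big),\label{eq:X2}\\
|\langle g,w\rangle|&\leq\|g\|_{X^-_{-\zeta}}\|w\|_{X^+_\zeta}.\label{eq:X3}
\end{align}

Both $L_{V_1}$ and $L^t_{V_2}$ have the form $Pw=-\Delta w+Y\cdot\nabla w+\nabla\cdot(Zw)$ with bounded vector fields $Y,Z$. For such an operator write
\[
P_\zeta=e^{-\zeta\cdot x}Pe^{\zeta\cdot x}=-\Delta_\zeta+K_\zeta,\qquad
K_\zeta w=Y\cdot(\nabla+\zeta)w+(\nabla+\zeta)\cdot(Zw),
\]
and note that
\begin{equation}\label{eq:K}
\|K_\zeta w\|_{H^{-1}_\tau}\leq C\tau^{-1}\|w\|_{H^1_\tau}.
\end{equation}
The following solvability lemma is proved in the appendix.

\begin{lem}\label{lem:solv}
For large $\tau$ and every $g\in H^{-1}(\R^n)$ there is $r\in H^1(\R^n)$ with $P_\zeta r=g$ in $B$ and $\|r\|+\|\Delta_\zeta r\|_{H^{-1}_\tau}\leq C\|g\|_{H^{-1}_\tau}$.
\end{lem}

We sharpen it by first dividing by $p$ where $p$ is large.

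\begin{lem}\label{lem:solvX}
For large $\tau$ and every $f\in H^{-1}(\R^n)$ there is $r\in H^1(\R^n)$ with $P_\zeta r=f$ in $B$ and $\|r\|_{X^+_\zeta}\leq C\|f\|_{X^-_\zeta}$.
\end{lem}

\begin{proof}
Let $\hat r_0=-\hat f/p$ where $|p|>\tau$, and $\hat r_0=0$ elsewhere. Then $\|r_0\|_{X^+_\zeta}\leq2\|f\|_{X^-_\zeta}$. The Fourier transform of $f+\Delta_\zeta r_0$ is $\hat f\,\mathbf 1_{\{|p|\leq\tau\}}$, so $\|f+\Delta_\zeta r_0\|\leq(2\tau)^{1/2}\|f\|_{X^-_\zeta}$. Together with \eqref{eq:K} and \eqref{eq:X1}, this shows that
\[
g:=f-P_\zeta r_0=(f+\Delta_\zeta r_0)-K_\zeta r_0
\quad\text{satisfies}\quad
\|g\|_{H^{-1}_\tau}\leq C\tau^{-1/2}\|f\|_{X^-_\zeta}.
\]
Lemma \ref{lem:solv} gives $r_1$ with $P_\zeta r_1=g$ in $B$, and $\|r_1\|_{X^+_\zeta}\leq C\|f\|_{X^-_\zeta}$ by \eqref{eq:X2}. Take $r=r_0+r_1$.
\end{proof}

The next lemma is a form of the averaging argument of \cite{HT}.

\begin{lem}\label{lem:avg}
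Fix a direction $\omega$ and $f\in H^{-1}(\R^n)$. The mean of $\|f\|^2_{X^-_{z\omega}}$ over the annulus $\{z\in\C:R<|z|<2R\}$ tends to zero as $R\to\infty$.
\end{lem}

\begin{proof}
For $\eta\neq0$ we have $|p_{z\omega}(\eta)|=|\eta|^2|1-cz|$ with $c=2i\omega\cdot\eta/|\eta|^2$. The mean of $|1-cz|^{-1}$ over the annulus is bounded independently of $c\in\C$ and $R$. Indeed, by scaling we may take $R=1$. The function is then at most $2$ if $|c|\leq1/4$, and at most $4|z-1/c|^{-1}$ otherwise. Hence the mean of
\[
\frac{1+|\eta|^2}{|z|+|p_{z\omega}(\eta)|}
\]
is bounded uniformly in $\eta$ and $R\geq1$. It is also at most $(1+|\eta|^2)/R$, so it tends to zero for each $\eta$. Integrate against $(1+|\eta|^2)^{-1}|\hat f(\eta)|^2\,d\eta$ and use dominated convergence.
\end{proof}

The remaining sections use this construction through the following statement.

\begin{prop}\label{prop:cgo}
Let $(\omega,\xi)$ be a good pair and let $g,\tilde g\in H^{-1}(\R^n)$. There is a sequence of $z\in\C$ with $\tau=|z|\to\infty$, and for each such $z$ there are $r,\tilde r\in H^1(\R^n)$, such that
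\[
u=e^{z\omega\cdot x}(a+r),\qquad v=e^{-z\omega\cdot x}(b+\tilde r)
\]
solve $L_{V_1}u=0$ and $L^t_{V_2}v=0$ in $B$. Along the sequence,
\begin{gather}
\|r\|+\|\tilde r\|=o(\tau^{-1/2}),\qquad\|\nabla r\|+\|\nabla\tilde r\|=o(\tau^{1/2}),\label{eq:rem}\\
\langle g,r\rangle\to0,\qquad\langle\tilde g,\tilde r\rangle\to0.\label{eq:weak}
\end{gather}
\end{prop}

\begin{proof}
The distributions $f=L_{V_1}a$ and $\tilde f=L^t_{V_2}b$ belong to $H^{-1}(\R^n)$ and do not depend on $z$. By \eqref{eq:transport},
\[
L_{V_1}(e^{\zeta\cdot x}a)=e^{\zeta\cdot x}f,\qquad L^t_{V_2}(e^{-\zeta\cdot x}b)=e^{-\zeta\cdot x}\tilde f\qquad\text{in }B.
\]
The annuli in Lemma \ref{lem:avg} are invariant under $z\mapsto-z$, so there is a sequence $z\to\infty$ along which
\[
\|f\|^2_{X^-_\zeta}+\|\tilde f\|^2_{X^-_{-\zeta}}+\|g\|^2_{X^-_{-\zeta}}+\|\tilde g\|^2_{X^-_\zeta}\to0.
\]
Apply Lemma \ref{lem:solvX} to $L_{V_1}$, $\zeta$, $-f$, and to $L^t_{V_2}$, $-\zeta$, $-\tilde f$. We obtain solutions of the stated form with $\|r\|_{X^+_\zeta}+\|\tilde r\|_{X^+_{-\zeta}}\to0$. Now \eqref{eq:X1} gives \eqref{eq:rem}, and \eqref{eq:X3} gives \eqref{eq:weak}.
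\end{proof}

\section{Uniqueness of the vorticity}\label{sec:curl}

\noindent
In this section we prove part (i) of Proposition \ref{prop:main}. Let $(\omega,\xi)$ be a good pair and put
\begin{equation}\label{eq:Phi}
\Phi=\Phi_1-\Phi_2=\tfrac12N^{-1}_\omega(\omega\cdot W),\qquad\text{so that}\quad ab=e^{\Phi+ix\cdot\xi}\text{ in }B.
\end{equation}
Insert the solutions of Proposition \ref{prop:cgo}, with $g=\tilde g=0$, into \eqref{eq:id} and divide by $z$. By \eqref{eq:rem} we have $z^{-1}(\nabla+z\omega)(a+r)\to\omega a$ and $b+\tilde r\to b$ in $L^2$. Hence
\begin{equation}\label{eq:phase}
\int(\omega\cdot W)\,e^{\Phi}e^{ix\cdot\xi}\,dx=0.
\end{equation}

To remove the factor $e^\Phi$, let $F=(e^\Phi-1-\Phi)e^{ix\cdot\xi}$. Since $\omega\cdot\xi=0$,
\[
2\omega\cdot\nabla F=(\omega\cdot W)(e^\Phi-1)e^{ix\cdot\xi}.
\]
The function $F$ is $O(|x|^{-2})$ at infinity and is supported within a bounded distance of a two-dimensional plane. Test the last equation with $\kappa(x/R)$, where $\kappa\in C_0^\infty(\R^n)$ equals one near the origin. After integration by parts the left side is $O(R^{-2}\cdot R^{-1}\cdot R^2)$, so letting $R\to\infty$ shows that the right side has integral zero. Subtracting this from \eqref{eq:phase} yields
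\[
\omega\cdot\widehat W(-\xi)=0.
\]
As $\widehat W$ is continuous, the same holds for all pairs $(\omega,\xi)$.

Since $n\geq3$, any unit vector $\mu_1\perp\xi$ can be completed by a unit vector $\mu_2$ orthogonal to both. The choices $\omega=\mu_1\pm i\mu_2$ give $\mu_1\cdot\widehat W(-\xi)=0$. Thus $\widehat W(\xi)$ is parallel to $\xi$ for $\xi\neq0$, that is, $\p_jW_k=\p_kW_j$ in $\R^n$ for all $j,k$. By the Poincar\'e lemma, the bounded real field $W$ is the gradient of a real Lipschitz function $\psi$. This function is constant outside a closed ball contained in $B$, and we subtract that constant. This proves (i).

\section{Uniqueness of the gradient part}\label{sec:grad}

\noindent
It remains to prove part (ii). Let $m=e^{-\psi/2}$. Then $2\nabla m=-mW$, and $m-1$ is Lipschitz with compact support in $B$. Define a bounded linear functional on $W^{1,1}(B)$ by
\[
q(w)=\int_B(\nabla m\cdot\nabla w+w\,V_2\cdot\nabla m)\,dx.
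\]
Let $u,v\in H^1(B)$ solve $L_{V_1}u=0$ and $L^t_{V_2}v=0$. The functions $(m-1)u$ and $(m-1)v$ lie in $H^1_0(B)$, so the two equations and \eqref{eq:id} give
\[
E_2^B(mu,v)=E_2^B(u,v)=E_1^B(u,v)=E_1^B(u,mv).
\]
Subtracting the last expression from the first and using $-mW=2\nabla m$, we find
\begin{equation}\label{eq:q}
0=\int_B\big(u\nabla m\cdot\nabla v-v\nabla m\cdot\nabla u-mv\,W\cdot\nabla u+uv\,V_2\cdot\nabla m\big)\,dx=q(uv).
\end{equation}

Let $(\omega,\xi)$ be a good pair. Since $a,b\in H^1$, the formulas $\langle g,\phi\rangle=q(b\phi)$ and $\langle\tilde g,\phi\rangle=q(a\phi)$ define elements $g,\tilde g\in H^{-1}(\R^n)$. For the corresponding solutions of Proposition \ref{prop:cgo}, identity \eqref{eq:q} reads
\[
0=q(ab)+\langle g,r\rangle+\langle\tilde g,\tilde r\rangle+q(r\tilde r).
\]
The two middle terms tend to zero by \eqref{eq:weak}. So does the last one, because by \eqref{eq:rem}
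\[
\|r\tilde r\|_{W^{1,1}(B)}\leq C\big(\|r\|\|\tilde r\|+\|r\|\|\nabla\tilde r\|+\|\nabla r\|\|\tilde r\|\big)\to0.
\]
Hence $q(ab)=0$.

As $\psi$ has compact support, \eqref{eq:Phi} gives $\Phi=\frac12N_\omega^{-1}(\omega\cdot\nabla\psi)=\psi/2$. Thus $ab=e^{ix\cdot\xi}/m$ in $B$. For any smooth $\phi$ we compute
\[
q(\phi/m)=-\frac12\int_B\Big(W\cdot\nabla\phi+\phi\,\big(V_2+\tfrac12W\big)\cdot W\Big)\,dx=-\frac12\langle L_{V_0}\psi,\phi\rangle.
\]
Taking $\phi=e^{ix\cdot\xi}$, we see that the Fourier transform of the compactly supported distribution $L_{V_0}\psi$ vanishes at $-\xi$ for every good pair $(\omega,\xi)$. These $\xi$ are dense in $\R^n$ because $n\geq3$, and the Fourier transform is continuous. Hence $L_{V_0}\psi=0$, and Proposition \ref{prop:main} is proved. \qed

\section{Appendix -- A Carleman estimate and solvability}

\noindent
We prove Lemma \ref{lem:solv}. Conjugation with a Gaussian makes the first order terms small relative to the Laplacian, and a Neumann series then applies.

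Let $B'$ be an open ball containing $\supp\chi$, let $M\geq1$, and assume that $\tau\geq2M(1+\sup_{B'}|x|)$. Until $M$ is fixed, constants are independent of both $M$ and $\tau$. Put
\[
\rho=e^{-M|x|^2/2},\qquad\beta=\zeta+Mx,\qquad D=\rho(\nabla+\zeta)\rho^{-1}=\nabla+\beta.
\]
On $B'$ we have $|\Re\beta|\geq\tau/2$ and $|\beta|\leq2\tau$. Moreover
\[
\rho P_\zeta\rho^{-1}=-T+K,\qquad T=D\cdot D,\qquad Kw=Y\cdot Dw+D\cdot(Zw).
\]
For $F\in L^2$ and $w\in H^1$ supported in $B'$, the bound on $\beta$ gives
\begin{equation}\label{eq:DK}
\|D\cdot F\|_{H^{-1}_\tau}\leq C\|F\|,\qquad\|Kw\|_{H^{-1}_\tau}\leq C\tau^{-1}\|w\|_{H^1_\tau}.
\end{equation}
A star denotes the formal adjoint in $L^2$, so that $D_j^*=-\p_j+\overline{\beta_j}$. The next estimate is a case of an inequality of Tr\`eves \cite{T}.

\begin{lem}\label{lem:carl}
For $w\in C_0^\infty(B')$ we have $M^{1/2}\|w\|_{H^1_\tau}\leq C\|T^*w\|$.
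\end{lem}

\begin{proof}
From $[D_j,D_k^*]=2M\delta_{jk}$ we get $[T,T^*]=4M\sum_j(D_jD_j^*+D_j^*D_j)$. Therefore
\[
\|T^*w\|^2=\|Tw\|^2+4M\sum_j\big(\|D_j^*w\|^2+\|D_jw\|^2\big).
\]
The sum controls $\tau^2\|w\|^2$, since $D_j+D_j^*=2\Re\beta_j$. It then also controls $\|\nabla w\|^2$, since $\nabla w=Dw-\beta w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:solv}]
Let $f\in H^{-1}(\R^n)$. By Lemma \ref{lem:carl} and the Riesz representation theorem, there is a unique $h$ in the closure of $T^*C_0^\infty(B')$ in $L^2(B')$ such that
\[
\int h\,\overline{T^*w}\,dx=\langle f,\overline w\rangle\qquad\text{for all }w\in C_0^\infty(B').
\]
It depends linearly on $f$, solves $Th=f$ in $B'$, and satisfies $\|h\|\leq CM^{-1/2}\|f\|_{H^{-1}_\tau}$. Define $Gf=\chi h$. Then
\[
TGf=\chi f+2D\cdot(h\nabla\chi)-h\Delta\chi.
\]
Thus $TGf=f$ in $B$, and by \eqref{eq:DK}
\begin{equation}\label{eq:G}
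M^{1/2}\|Gf\|+\|TGf\|_{H^{-1}_\tau}\leq C\|f\|_{H^{-1}_\tau}.
\end{equation}
Apply the identity
\[
(\tau^2-\Delta)w=-Tw+2\nabla\cdot(\beta w)+(\tau^2+\beta\cdot\beta-nM)w
\]
to $w=Gf$ and take $H^{-1}_\tau$ norms. This shows that $Gf\in H^1(\R^n)$ and
\[
\|Gf\|_{H^1_\tau}\leq\|TGf\|_{H^{-1}_\tau}+C\tau\|Gf\|\leq C\tau M^{-1/2}\|f\|_{H^{-1}_\tau}.
\]
By \eqref{eq:DK}, the norm of $KG$ on $H^{-1}_\tau$ is at most $CM^{-1/2}$. Fix $M$ so that it is at most $1/2$.

Given $g\in H^{-1}(\R^n)$, set
\[
f=(KG-I)^{-1}(\rho g),\qquad r=\rho^{-1}Gf.
\]
In $B$ we have $\rho P_\zeta r=-f+KGf=\rho g$, so $P_\zeta r=g$ there. Multiplication by a fixed smooth function with bounded derivatives is bounded on $H^{-1}_\tau$, uniformly in $\tau\geq1$. Hence $\|f\|_{H^{-1}_\tau}\leq C\|g\|_{H^{-1}_\tau}$. Finally, $r$ and $\Delta_\zeta r=\rho^{-1}TGf$ are supported in $\supp\chi$, so the required estimate follows from \eqref{eq:G}.
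\end{proof}

\end{document}
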